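# Optimal retrapping and transfer of quantum particles and light beams by repeatedly switched potential wells

Claude

*Autonomous unpublished manuscript*

## Abstract

A particle is released from a one-dimensional delta-functional well and is to be caught by another well at a large distance $l$. For an instantaneous switch, the best depth of the new well is known to give a retention probability of about $2/(el)$. We optimize over all time dependences of the depth and prove that the optimum tends to exactly $1/4$ as $l\to\infty$. The limit is attained by an explicit chirped modulation, and also by turning a well of fixed depth on and off. With $N\le l$ switchings, the optimum lies between constant multiples of $N/l$ and $N\ln(2N)/l$. If both wells are switched, the particle can be transferred with probability arbitrarily close to 1 in a time of order $\sqrt l$. No wells of bounded depth can do this in a time of smaller order. The results also apply to light beams in planar waveguides.

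## 1. Introduction

Optical tweezers, scanning-probe tips and gated quantum dots provide traps whose depths can be changed rapidly. This suggests relocating a particle by switching fixed traps instead of moving one. The same question arises in routing a light beam between parallel channels.

Sonkin, Malomed, Granot and Marchewka [1] analyzed this problem for two delta-functional wells, one turned off and the other turned on at distance $l$. They found that the retention probability is largest at a finite depth of the new well, and that this maximum behaves as $2/(el)$ for $l\gg1$. They also showed that a delay in turning on the new well can improve the retention. Related works treat moving wells [2–4], ionization of a periodically modulated delta well [5], and recapture by a well whose level approaches the continuum [6]. We know of no work that improves the $1/l$ law for the setting of Ref. [1] or determines its ultimate limit.

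Here we find that limit, the number of switchings needed to approach it, and the order of the shortest transfer time when both wells are used.

Two of the underlying ideas come from quantum optics. One is the absorption of a pulse by a coupling matched to its shape [7,8]. The other is transfer through a dark state [9–11]. In those works the tunable coupling to the channel is part of the model. In Ref. [1] the only control is a real well depth, and the wave is strongly dispersive. We therefore derive the reduced equations from the Schrödinger equation, with error bounds. We also prove upper bounds that hold for all protocols, including those for which no reduced description exists.

Section 2 defines the model and states the results. Section 3 treats retrapping by a single well, and Section 4 treats transfer in the double-well potential. A kicked particle is considered in Section 5, and conclusions are given in Section 6.

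## 2. The model

### 2.1. The optimization problems

In the units of Ref. [1], the wave function obeys

$$i\psi_t=-\psi_{xx}-2\mu_1(t)\,\delta(x+l)\psi-2\mu_2(t)\,\delta(x)\psi. \tag{1}$$

The wells are at $x_1=-l$ and $x_2=0$. In optics, $t$ is the propagation distance. A *protocol* is a choice of real step functions $\mu_j(t)$ with finitely many jumps. It is an *on–off* protocol if it uses only the values 0 and 1.

A well of strength $\mu>0$ binds the state $\phi_\mu=\sqrt\mu\,e^{-\mu|x|}$, with energy $-\mu^2$. We write $\phi=\phi_1$. The initial state is $\psi_{\rm in}(x)=\chi(x+l)$, with $\|\chi\|=1$ and $\hat\chi(k)=(2\pi)^{-1/2}\int\chi e^{-ikx}dx$. The case of Ref. [1] is $\chi=\phi$, for which $\hat\chi=\sqrt{2/\pi}\,(1+k^2)^{-1}$.

We call $\chi$ *regular* if $|\hat\chi^{(j)}(k)|\le C_j(1+|k|)^{-2-j}$ for all $j\ge0$. Regular states include $\phi$ and are dense in $L^2$. Below, $c$ and $C$ denote positive constants independent of $l$.

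In the *retrapping problem*, $\mu_1=0$ for $t>0$. The strength $\mu_2=\mu(t)$ vanishes for $t<0$, jumps at times $t_1<\dots<t_N$ with $t_1\ge0$, and ends at a value $\mu_f>0$. The retention probability is $P=|\langle\phi_{\mu_f},\psi(t_N)\rangle|^2$. Let $P_N(l)$ be its supremum over protocols with at most $N$ jumps, and let $P_\infty=\sup_NP_N$. Neither the strengths nor the duration is restricted. The instantaneous and delayed switches of Ref. [1] both have $N=1$.

The main result is that, for every $\chi$,

$$\lim_{l\to\infty}P_\infty(l)=\frac12\int_0^\infty|\hat\chi(k)|^2dk,\qquad\text{which equals }\frac14\text{ for }\chi=\phi. \tag{2}$$

Any value below this limit is reached, for large $l$, with $O(l)$ jumps in time $O(l)$. It is also reached by an on–off protocol of duration $O(l)$. For $\chi=\phi$ and all large $l$, we further prove

$$c\,\frac Nl\le P_N(l)\le C\,\frac{N\ln(2N)}l,\qquad 1\le N\le l. \tag{3}$$

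In the *transfer problem*, $\chi=\phi$ and both wells may be varied, subject to $|\mu_j|\le m$. The transfer probability at time $T$ is $Q=|\langle\phi,\psi(T)\rangle|^2$. Every protocol satisfies

$$Q\le C_m\,T^4/l^2\qquad(T,l\ge1). \tag{4}$$

Conversely, for each $Q_0<1$ and all large $l$, there is an on–off protocol with

$$Q\ge Q_0,\qquad T\le C(Q_0)\sqrt l. \tag{5}$$

### 2.2. Wells as point sources

Let $K(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t}$ be the free kernel. A source $q(t)$ at the origin generates the field

$$(G_xq)(t)=2i\int_0^tK(x,t-t')\,q(t')\,dt',$$

which solves $i\psi_t=-\psi_{xx}-2q\,\delta(x)$. The boundary values $u_j(t)=\psi(x_j,t)$ of a solution of Eq. (1) therefore satisfy

$$u_j=\psi_0(x_j,\cdot)+\sum_iG_{x_j-x_i}(\mu_iu_i), \tag{6}$$

where $\psi_0$ is the freely evolving initial state. We work with data in $H^1$, which are dense and are preserved by the evolution, so the $u_j$ are continuous. Three consequences of Eq. (6) will be used.

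*Bound on the boundary values.* If $|\mu_j|\le m$ and $T\ge1$, then

$$\|u_j\|_{L^2(0,T)}\le C_m\sqrt T\,\|\psi(0)\|. \tag{7}$$

To see this, note that $|K|=(4\pi t)^{-1/2}$, so $G_x$ has norm at most $2\sqrt{\tau/\pi}$ on $L^2(0,\tau)$. The map $\psi(0)\mapsto\psi_0(x_j,\cdot)\in L^2(0,\tau)$, multiplied by its adjoint, has kernel $K(0,t-t')$. Its squared norm is thus also at most $2\sqrt{\tau/\pi}$. For a small $\tau$ depending only on $m$, Eq. (6) gives $\|u_j\|_{L^2(0,\tau)}\le C\|\psi(0)\|$. Summing the squares over successive intervals, with the norm of $\psi$ conserved, gives Eq. (7).

*Stability.* Let $\tilde\psi$ solve Eq. (1) with an extra term $2\sum_jr_j(t)\delta(x-x_j)$ on the right. For any exact solution $\Phi$,

$$\langle\Phi,\tilde\psi\rangle\Big|_0^T=-2i\sum_j\int_0^T\Phi^*(x_j,t)\,r_j(t)\,dt. \tag{8}$$

Together with Eq. (7), this shows that the exact solution $\psi$ with $\psi(0)=\tilde\psi(0)$ obeys

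$$\|\psi(T)-\tilde\psi(T)\|\le C_mT\max_j\sup_t|r_j|. \tag{9}$$

*Reduction to on–off switching.* The final state of any protocol with values in $[0,1]$ is a limit of final states of on–off protocols of the same duration. Indeed, pulse-width modulation gives on–off functions $\mu_j^{(n)}$ converging to $\mu_j$ weakly-\* in $L^\infty(0,T)$. By Eq. (7), the $u_j^{(n)}$ are bounded in $L^2(0,T)$. The operators $G_x$ are compact there, being convolutions with integrable kernels. Hence, by Eq. (6), a subsequence of $u_j^{(n)}$ converges strongly. Its limit solves Eq. (6) with the strengths $\mu_j$, and so equals $u_j$.

The sources $\mu_j^{(n)}u_j^{(n)}$ then converge weakly to $\mu_ju_j$. The map from a source to the final state is bounded, by the adjoint of the free estimate above, so the final states converge weakly. They all have norm 1, so they converge strongly.

We also use van der Corput's estimate [12]: if $f$ is real and $|f''|\ge\Lambda$ on an interval, then $|\int Ae^{if}|\le C\Lambda^{-1/2}(\sup|A|+\int|A'|)$ on that interval.

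## 3. Retrapping by the single well

### 3.1. Upper bounds for arbitrary protocols

Let $\chi$ be regular. Let $\Phi(t)$, $-\infty<t<\infty$, be the solution for the single well $\mu(t)$ that equals $\phi_{\mu_f}e^{i\mu_f^2t}$ for $t>t_N$. It is even and normalized, and $P=|\langle\Phi(0),\psi_{\rm in}\rangle|^2$.

We identify an even function $\pi^{-1/2}\int_0^\infty a(k)\cos kx\,dk$ with its amplitude $a$, which preserves the norm. The even part of $\psi_{\rm in}$ is $a_++a_-$, where

$$a_\pm(k)=2^{-1/2}\hat\chi(\pm k)e^{\pm ikl}.$$

These are its incoming and outgoing parts. We expand them in wave packets and show that a packet can be caught only if it reaches the well close to a switching time.

*The packets.* Fix an integer $n\ge3$. Define $\gamma(E)$ as the convolution of:

- the indicator function of $[2,3]$;
- a fixed smooth probability density supported in $[-\frac12,\frac12]$;
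- $n$ uniform probability densities on $[-\frac1{2n},\frac1{2n}]$.

This is a standard cutoff of Ehrenpreis type [13]. It is supported in $[1,4]$ and satisfies $0\le\gamma\le1$ and $\int\gamma=1$. Placing each derivative on a different uniform density gives $|\gamma^{(j)}|\le(2n)^j$ for $j\le n$. Placing them on the smooth density shows that $\gamma'$ and $\gamma''$ are bounded independently of $n$.

For $\kappa>0$ and real $\tau$, set

$$c[a](\kappa,\tau)=\kappa^{-1/2}\int_0^\infty\gamma(k^2/\kappa^2)\,e^{-ik^2\tau}a(k)\,dk.$$

This is the overlap of $a$ with a free even packet of wavenumber about $\kappa$ that passes the origin at time $\tau$. Plancherel's theorem in $\tau$ gives

$$\int|c[a]|^2d\nu=Z\|a\|^2,\qquad d\nu=\kappa\,d\kappa\,d\tau,\qquad Z=\pi\int_1^2\gamma(\sigma^2)^2\frac{d\sigma}{\sigma^2}. \tag{10}$$

The constant $Z$ is bounded above and below independently of $n$.

*Packets that miss the switchings.* Let $c_\Phi=c[\Phi(0)]$ and $d=\kappa^2\min_j|\tau-t_j|$. We claim that

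$$|c_\Phi(\kappa,\tau)|\le C\,(4n/d)^{n-1}\qquad\text{for }d\ge4n, \tag{11}$$

where $C$ is independent of $n$ and of the protocol.

By rescaling $x$ and $t$ and shifting $t$, we may take $\kappa=1$ and $\tau=0$. The strength then has a constant value $\mu_*$ for $|t|<d$. An exact solution for this constant strength is

$$g(x,t)=\frac1{2\sqrt\pi}\int_0^\infty\gamma(k^2)\Big[e^{-ik|x|}+\frac{k+i\mu_*}{k-i\mu_*}\,e^{ik|x|}\Big]e^{-ik^2t}dk.$$

As $t\to-\infty$, the term with $e^{ik|x|}$ has no stationary point and tends to zero in norm. Thus $g$ approaches the free packet, which corresponds to $\mu_*=0$. Since $\Phi$ is free at early times, $\langle g,\Phi\rangle\to c_\Phi$. As $t\to+\infty$, $g$ tends weakly to zero while $\Phi$ is a fixed bound state up to a phase, so $\langle g,\Phi\rangle\to0$.

Now use $E=k^2$ as the integration variable, and let $0<|x|\le1$. The square bracket divided by $k$, and its $x$-derivative, are analytic and bounded within distance $1/2$ of $[1,4]$. The bounds are uniform in real $\mu_*$, because $|k-i\mu_*|\ge\operatorname{Re}k$. By the Cauchy and Leibniz formulas, the $n$-th derivative of the amplitude with respect to $E$ is at most

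$$C\sum_j\binom nj(2n)^{n-j}2^jj!\le C(4n)^n.$$

Integrating by parts $n$ times gives $|g|+|g_x|\le C(4n/|t|)^n$ for $0<|x|\le1$.

Take a smooth $\zeta(x)$ that equals 1 near the origin and vanishes for $|x|\ge1$. Define $\tilde g=g$ for $|t|<d$, and $\tilde g=(1-\zeta)g$ for $|t|>d$. For $|t|>d$, this function vanishes near the well. It therefore solves the Schrödinger equation for *any* strength, up to a remainder $2\zeta'g_x+\zeta''g$. The time integral of the norm of this remainder, plus the norms of the two jumps of $\tilde g$ at $t=\pm d$, is at most $C(4n/d)^{n-1}$. This bounds the total change of $\langle\tilde g,\Phi\rangle$ and proves Eq. (11).

*The initial state.* Put $X=\kappa l$ and $Y=\kappa^2\tau$, so that $d\nu=dX\,dY/X$. Then

$$c[a_\pm]=\sqrt{\kappa/2}\int_1^2\gamma(\sigma^2)\,\hat\chi(\pm\kappa\sigma)\,e^{i(\pm X\sigma-Y\sigma^2)}d\sigma.$$

By regularity, the amplitude and its first two derivatives are bounded uniformly in $\kappa$.

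Let $\Sigma_\pm=\{X/8\le\pm Y\le X\}$. On $\Sigma_\pm$, van der Corput's estimate gives $|c[a_\pm]|\le C\sqrt{\kappa/X}=Cl^{-1/2}$. Outside $\Sigma_\pm$, the derivative of the phase has modulus at least $c(X+|Y|)$. Two integrations by parts then give $|c[a_\pm]|\le C\sqrt{X/l}\,(1+X+|Y|)^{-2}$, a function whose $L^2(d\nu)$ norm is $O(l^{-1/2})$. The polarized form of Eq. (10) and the Cauchy–Schwarz inequality yield

$$|\langle\Phi(0),a_\pm\rangle|\le Cl^{-1/2}\Big(1+\int_{\Sigma_\pm}|c_\Phi|\,d\nu\Big). \tag{12}$$

*Counting the packets near switchings.* For every $D>0$,

$$\nu(\Sigma_\pm\cap\{d\le D\})\le22N_\pm D,\qquad N_+=N,\quad N_-=1. \tag{13}$$

On $\Sigma_+$, the part with $X\le16D$ has measure at most $16D$. If $X>16D$, the condition $|Y-\kappa^2t_j|\le D$ forces $l/16\le\kappa t_j\le17l/16$. Since $d\nu=dY\,d\kappa/\kappa$, each $j$ contributes at most $2D\ln17<6D$. On $\Sigma_-$ we have $\tau<0\le t_j$, so $d\ge X/8$, and the measure is at most $8D$.

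We split the integral in Eq. (12). On $\{d\le8n\}$ we use Cauchy–Schwarz with Eqs. (10) and (13). On the shells $4n\,2^i<d\le4n\,2^{i+1}$, $i\ge1$, we use Eqs. (11) and (13). The result is

$$\int_{\Sigma_\pm}|c_\Phi|\,d\nu\le C\sqrt{N_\pm n}+CN_\pm n\sum_{i\ge1}2^{-i(n-2)}.$$

Choosing $n=3+\lceil\log_2N_\pm\rceil$, separately for each sign, we obtain

$$|\langle\Phi(0),a_+\rangle|\le C\sqrt{N\ln(2N)/l},\qquad|\langle\Phi(0),a_-\rangle|\le Cl^{-1/2}.$$

This proves the upper bound in Eq. (3). Using instead $|\langle\Phi(0),a_+\rangle|\le\|a_+\|$, we find

$$\sqrt{P_\infty(l)}\le\Big(\frac12\int_0^\infty|\hat\chi|^2dk\Big)^{1/2}+Cl^{-1/2}. \tag{14}$$

### 3.2. Capture by a chirped modulation

The component with wavenumber $k$ reaches the well at $t=l/2k$. It can be driven into the bound state by modulating the depth at the frequency $1+k^2$. We now prove a quantitative version of this statement.

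Fix a regular $\chi$ and numbers $0<k_1<k_2$ and $\epsilon>0$. There are constants $M\ge1$ and $L_0$ with the following property. For every time window $[t_0,t_0+L]\subset[l/2k_2,\,l/2k_1]$ with $L\ge L_0$, there is a protocol with at most $ML$ jumps such that

$$\sqrt P\ge\sqrt F-\epsilon\sqrt{L/l},\qquad F=\frac12\int_{l/[2(t_0+L)]}^{l/(2t_0)}|\hat\chi(k)|^2dk. \tag{15}$$

The protocol has the form $\mu=1+\eta(t)$ for $t>0$, where $\eta=O(L^{-1/2})$ and $\eta=0$ outside the window. Error constants in this subsection may depend on $\chi,k_1,k_2,\epsilon$, but not on the window.

*The incident wave.* We replace $\psi_{\rm in}$ by

$$(2\pi)^{-1/2}\int\hat\chi(k)e^{ikl}\Big[e^{ikx}+\frac i{k-i}\,e^{ik|x|}\Big]dk.$$

The added term is a fixed, rapidly decaying function of $l+|x|$, so its norm is $O(1/l)$. The bracket is a continuum eigenfunction of the well with $\mu=1$ and is orthogonal to $\phi$. We also multiply the state by $\sqrt{l/L}$, and undo this at the end.

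Within the window, put

$$h=L^{-1/2},\qquad s=\frac{t-t_0}L,\qquad k=\frac l{2t},\qquad\Theta=t-\frac{l^2}{4t}.$$

Then $\dot\Theta=1+k^2$ and $\ddot\Theta=O(1/L)$. For $\eta=0$, the value $w(t)$ of the wave function at the origin is a free Fourier integral, in which $\hat\chi$ is multiplied by the factor $k/(k-i)$. Writing it as a convolution with $K$ and using $e^{iy^2/4t}=1+O(y^2/t)$ gives

$$w=h\big[We^{i(t-\Theta)}+O(1/L)\big],\qquad W=\sqrt{k/i}\;\frac{k\,\hat\chi(k)}{k-i}.$$

Both $k$ and $W$ have bounded derivatives with respect to $s$.

*Exact equations.* Let $b=e^{-it}\langle\phi,\psi\rangle$, and write $\psi(0,t)=e^{it}b+v$. Duhamel's formula relative to the static well gives, as in Ref. [5],

$$\dot b=2i\eta\,(b+e^{-it}v),\qquad v=w+\rho*\big[\eta\,(e^{it}b+v)\big],\qquad b(t_0)=0. \tag{16}$$

Here $*$ is causal convolution, and

$$\rho(t)=\frac{2i}\pi\int_0^\infty\frac{p^2e^{-ip^2t}}{1+p^2}\,dp,\qquad\int_0^\infty\rho(t)e^{iEt}dt=\frac1{1+\lambda(E)}.$$

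The function $\lambda$ equals $\sqrt{-E}$ for $E<0$ and $-i\sqrt E$ for $E>0$. Rotating the $p$ contour by $-\pi/4$ shows that $|\rho|\le C\min(t^{-1/2},t^{-3/2})$. In particular, $\rho$ is integrable.

*Averaging.* Let $\alpha(s)$ be bounded, with bounded derivative, and put

$$\eta_0=h\big(\alpha e^{-i\Theta}+\alpha^*e^{i\Theta}\big). \tag{17}$$

Divide the window into $\lceil M_0L\rceil$ equal cells, with $M_0\ge1$. Let $\eta$ be the average of $\eta_0$ on each cell. Then $\eta=O(h)$ and $\eta-\eta_0=O(h/M_0)$. Integration by parts shows that $I(t)=\int_{t_0}^t\eta\,dt'=O(h)$.

The amplitude $\beta=e^{-2iI}b$ obeys $\dot\beta=2i\eta\,e^{-2iI-it}v$. For small $h$, Eq. (16) gives $|v(t)|\le Ch(1+\max_{t'\le t}|\beta(t')|)$. Gronwall's inequality then yields $\beta=O(1)$, $v=O(h)$ and $\dot\beta=O(1/L)$. Consequently,

$$v=w+\rho*(\eta_0e^{it}\beta)+O(h^2+h/M_0).$$

The function $\eta_0e^{it}\beta$ consists of two terms, with local energies $E=k^2$ and $E=-k^2-2$. Shifting time back by $\tau$ multiplies each term by $e^{iE\tau}$, up to an error $O(h(\tau+\tau^2)/L)$. We use this for $\tau\le\sqrt L$, and the decay of $\rho$ for $\tau>\sqrt L$. For $t\ge t_0+\sqrt L$, this gives

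$$e^{-it}v=h\Big[\Big(W+\frac{\alpha\beta}{1-ik}\Big)e^{-i\Theta}+\frac{\alpha^*\beta\,e^{i\Theta}}{1+\sqrt{k^2+2}}+O\big(L^{-1/4}+M_0^{-1}\big)\Big].$$

Insert this in the equation for $\beta$ and integrate over time. The terms containing $e^{\pm2i\Theta}$ contribute $O(1/L)$ after an integration by parts. The initial interval of length $\sqrt L$ contributes $O(h)$. By Gronwall's inequality, $\beta$ stays within $O(L^{-1/4}+M_0^{-1})$ of the solution of

$$\frac{d\beta_0}{ds}=2i\alpha^*W-|\alpha|^2(\Gamma-i\Delta)\beta_0,\qquad\beta_0(0)=0, \tag{18}$$

where

$$\Gamma=\frac{2k}{1+k^2},\qquad\Delta=\frac2{1+k^2}+\frac2{1+\sqrt{k^2+2}}.$$

*Matching.* Equation (18) implies

$$\frac{d|\beta_0|^2}{ds}=\frac{2|W|^2}\Gamma-2\Gamma\Big|\alpha\beta_0-\frac{iW}\Gamma\Big|^2.$$

The first term equals $k^2|\hat\chi|^2$, and its integral over $0\le s\le1$ is $lF/L$. To suppress the second term, we choose

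$$\alpha=\frac{iW}{\Gamma B},\qquad|B|^2=\frac{\epsilon^2}4+\int_0^s\frac{2|W|^2}\Gamma\,ds',\qquad\arg B=\int_0^s\frac{\Delta|W|^2}{\Gamma^2|B|^2}\,ds'. \tag{19}$$

This $\alpha$ and its derivative are bounded. Since $2i\alpha^*W=2\Gamma|\alpha|^2B$ and $dB/ds=|\alpha|^2(\Gamma+i\Delta)B$, the function $B$ solves Eq. (18) with initial value $\epsilon/2$. The difference $B-\beta_0$ solves the homogeneous equation, so its modulus does not increase. Thus

$$|\beta_0(1)|\ge\sqrt{lF/L}-\epsilon/2.$$

Take $M_0$ and $L_0$ so large that all remaining errors total less than $\epsilon/2$. Undoing the multiplication by $\sqrt{l/L}$ gives Eq. (15), with $M=M_0+3$.

### 3.3. The optimal retention probability

Apply Eq. (15) to the whole window $[l/2k_2,\,l/2k_1]$, and let $l\to\infty$. Then let $\epsilon\to0$, and finally $k_1\to0$ and $k_2\to\infty$. The resulting lower bound matches Eq. (14), which proves Eq. (2) for regular $\chi$. For each accuracy, the protocol uses $O(l)$ jumps and time $O(l)$. A change of $\chi$ alters $\sqrt P$ by at most the norm of that change, for any protocol. Hence Eq. (2) holds for all $\chi$.

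By rescaling $x$ and $t$, the construction works around any mean strength $\bar\mu<1$, and the right side of Eq. (2) is unchanged. For large $l$ the protocol then takes values in $[0,1]$, so Section 2.2 converts it into an on–off protocol. Leaving the well on at the end changes the final amplitude by at most $\|\phi-\phi_{\bar\mu}\|$, which vanishes as $\bar\mu\to1$.

For the lower bound in Eq. (3), take $\chi=\phi$, $k_1=1/3$, $k_2=1$ and $t_0=l/2$. Then $F\ge L/(18\pi l)$. Choose $\epsilon=\frac12(18\pi)^{-1/2}$ and $L=N/M$. Equation (15) gives $P_N\ge cN/l$ for $ML_0\le N\le l$. For the finitely many smaller $N$, the instantaneous switch of Ref. [1] suffices. It gives $P=4\mu(\mu e^{-l}-e^{-\mu l})^2/(\mu^2-1)^2$, which is asymptotic to $2/(el)$ at $\mu=1/2l$.

The number $1/4$ has a simple meaning. Half of the released wave moves away from the target. Half of the remainder is odd about the target and does not interact with it. The protocol (17), (19) captures all the rest in the limit.

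Equation (3) shows why a single switch does so much worse. The incoming wave beats against the bound state a number of times of order $l$, and each switching collects roughly one beat. In particular, no joint choice of delay and depth can improve on the order $1/l$.

## 4. Transfer in the double-well potential

The bound (14) no longer applies if the first well remains active. Two static wells of unit strength exchange the particle by tunneling, but their level splitting is about $4e^{-l}$, so this takes an exponentially long time. We now show that the optimal time is of order $\sqrt l$.

### 4.1. The shortest possible time

By Plancherel's theorem, the norm of $G_l$ on $L^2(0,T)$ is at most $\sup_E|\int_0^T2K(l,t)e^{iEt}dt|$. The second derivative of the phase is $l^2/2t^3$. By van der Corput's estimate, an interval $[t,2t]$ contributes at most $Ct/l$. Summing over dyadic intervals gives

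$$\|G_l\|_{L^2(0,T)\to L^2(0,T)}\le CT/l. \tag{20}$$

Let $\Phi$ solve Eq. (1) with $\mu_1=0$, the given $\mu_2$, and $\Phi(T)=\phi$. The difference $\Phi-e^{i(t-T)}\phi$ is generated backward in time by the source $\mu_2\Phi(0,t)-e^{i(t-T)}$ at the origin. Equations (7) and (20) therefore give

$$\|\Phi(-l,\cdot)\|_{L^2(0,T)}\le\sqrt T\,e^{-l}+C_mT^{3/2}/l.$$

The function $\tilde\psi=\psi-e^{it}\psi_{\rm in}$ vanishes at $t=0$. It solves the same equation as $\Phi$, with the residual sources $r_1=e^{it}-\mu_1u_1$ and $r_2=-\mu_2e^{it-l}$. Equations (7) and (8), with $\langle\phi,\psi_{\rm in}\rangle=(1+l)e^{-l}$, now give

$$\sqrt Q\le(1+l)e^{-l}+C_m\big(Te^{-l}+T^2/l\big).$$

For $T,l\ge1$ the last term dominates, which proves Eq. (4).

### 4.2. A protocol attaining the optimal order

We modulate both wells so that the waves they emit nearly cancel outside the pair. This is the dark-state mechanism [9–11], implemented here at a wavenumber of order $\sqrt l$.

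*The envelopes.* Take a smooth angle $\vartheta(s)$ that equals 0 for $s\le0$ and $\pi/2$ for $s\ge1$, with $\vartheta'$ the square of a smooth function. Put $\mathbf e=(\cos\vartheta,\sin\vartheta)$ and $\mathbf e^\perp=(-\sin\vartheta,\cos\vartheta)$. For a small $\epsilon>0$, define

$$\mathbf c=(c_1,c_2)=e^{-\epsilon\vartheta}\mathbf e,\qquad\mathbf a=(a_1,a_2)=\sqrt{\vartheta'/\epsilon}\;(\epsilon\mathbf e-\mathbf e^\perp).$$

Direct differentiation gives

$$\mathbf c'=-\mathbf a\,(\mathbf a\cdot\mathbf c),\qquad\mathbf c(0)=(1,0),\qquad\mathbf c(1)=(0,e^{-\pi\epsilon/2}). \tag{21}$$

Let $k$ be the smallest number with $k\ge\sqrt l$ and $e^{ikl}=1$. For a large constant $D$, put

$$T=Dk,\qquad s=t/T,\qquad\Omega=1+k^2,\qquad d=\frac l{2kT}\le\frac1{2D}.$$

Thus $d$ is the flight time between the wells in units of $T$. With $\xi_j(s)=\int_0^sa_j^2\,ds'$, we choose

$$\mu_j=1+\alpha_je^{-i\Omega t}+\alpha_j^*e^{i\Omega t},\qquad\alpha_j=\frac{a_je^{-i\xi_j}}{\sqrt{2D}},\qquad b_j=c_je^{i\xi_j}. \tag{22}$$

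Then $|\mu_j-1|\le C_\epsilon D^{-1/2}\le1$ for large $D$. Below, $O(\cdot)$ refers to $l\to\infty$ at fixed $\epsilon$ and $D$.

*An approximate solution.* Write $j'=3-j$, and set

$$y_j(s)=(\alpha_jb_j)(s)+(\alpha_{j'}b_{j'})(s-d),$$

$$U_j=b_je^{it}+\frac ik\,y_je^{-ik^2t}+\frac1k\,\alpha_j^*b_je^{i(k^2+2)t},\qquad q_j=\mu_jU_j.$$

Our trial function is

$$\tilde\psi=e^{it}\psi_{\rm in}+G_{x+l}(q_1-e^{it})+G_xq_2.$$

It equals $\psi_{\rm in}$ at $t=0$. It solves Eq. (1) with the residual sources $r_j=\mu_j[\tilde\psi(x_j,t)-U_j]$, which we now estimate.

The sources $q_1-e^{it}$ and $q_2$ are sums of terms $A(s)e^{-iE_nt}$, where $E_n=n\Omega-1$ and $|n|\le2$. The envelopes in $q_j$ are:

- $b_j+p_j/k$ for $n=0$, where $p_j=i\alpha_j^*y_j+|\alpha_j|^2b_j$;
- $\alpha_jb_j+O(1/k)$ for $n=1$;
- $\alpha_j^*b_j+O(1/k)$ for $n=-1$;
- $O(1/k)$ for $n=\pm2$.

After $e^{it}$ is subtracted from $q_1$, all envelopes vanish for $s\le0$. By causality we may also cut them off smoothly for $s>2$. They then have compact support, and all their derivatives are bounded uniformly in $l$.

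The operator $G_x$ multiplies $e^{-iEt}$ by $e^{-\lambda(E)|x|}/\lambda(E)$, with $\lambda$ as in Section 3.2. Write $A(s)=\int\tilde A(\sigma)e^{-i\sigma s}d\sigma$, so that this multiplier is evaluated at $E=E_n+\sigma/T$. The range $|\sigma|>\sqrt T$ contributes less than any power of $1/T$, since $\tilde A$ decays rapidly and $1/\lambda$ is locally integrable. In the remaining range we use Taylor's formula, including

$$l\sqrt{k^2+\sigma/T}=kl+\sigma d+O(\sigma^2/k^3).$$

Up to errors $O(k^{-2})$, the envelopes transform as follows.

| $n$ | under $G_0$ | under $G_l$ |
|---|---|---|
| $0$ | $A+\dfrac i{2T}A'$ | $0$ |
| $1$ | $\dfrac ikA$ | $\dfrac ikA(s-d)$ |
| $-1$ | $A/k$ | $0$ |

The terms with $n=\pm2$ are $O(k^{-2})$ after either operator is applied. Adding all contributions, we find that the terms with $n=\pm1$ reproduce those in $U_j$. What remains is

$$\tilde\psi(x_j,t)-U_j=\frac{ie^{it}}{2T}\,(b_j'-2iDp_j)+O(k^{-2}).$$

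By Eqs. (21) and (22),

$$b_j'-2iDp_j=e^{i\xi_j}a_j\big[(a_{j'}c_{j'})(s-d)-(a_{j'}c_{j'})(s)\big],$$

whose modulus is at most $C_\epsilon/D$. Hence $|r_j|\le C_\epsilon/(DT)+O(k^{-2})$. For each $l$, we may replace $\mu_j$ by a step function so close to it that this bound is preserved. Equation (9) then gives

$$\|\psi(T)-\tilde\psi(T)\|\le C_\epsilon/D+O(1/k). \tag{23}$$

*The final amplitude.* Since $\phi''=\phi-2\delta(x)$,

$$\frac d{dt}\big[e^{-it}\langle\phi,\tilde\psi\rangle\big]=2ie^{-it}\big[q_2-\tilde\psi(0,t)+e^{-l}q_1\big].$$

By the table, the right side equals $b_2'/T+O(k^{-2})$, plus terms with bounded slow envelopes oscillating at nonzero multiples of $\Omega$. The oscillating terms integrate to $O(1/\Omega)$. Therefore $|\langle\phi,\tilde\psi(T)\rangle|=|b_2(1)|+O(1/k)$. With Eqs. (21) and (23), this gives

$$\sqrt Q\ge e^{-\pi\epsilon/2}-C_\epsilon/D-O(l^{-1/2}),\qquad T=D\sqrt l+O(1/l). \tag{24}$$

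Finally, rescale the construction to a mean strength $\bar\mu<1$. This changes $T/\sqrt l$ by a constant factor and lowers $\sqrt Q$ by at most $2\|\phi-\phi_{\bar\mu}\|$. Choose $\epsilon$ and $1-\bar\mu$ small, and then $D$ large. The strengths then lie in $[0,1]$, and Section 2.2 supplies an on–off protocol. This proves Eq. (5).

The square-root law reflects a competition between two times. A wave with wavenumber $k$ crosses the gap in time $l/2k$, while a well of bounded depth needs a time of order $k$ to emit or absorb it. The two are comparable at $k\sim\sqrt l$.

## 5. Retrapping of the kicked particle

Suppose that the particle receives a kick $k_0$ at the moment of release, so that $\chi=e^{ik_0x}\phi$. In optics, this corresponds to tilting the beam. Equation (2) gives

$$\lim_{l\to\infty}P_\infty(l)=\frac14+\frac1{2\pi}\Big(\arctan k_0+\frac{k_0}{1+k_0^2}\Big). \tag{25}$$

For $k_0=1$, the optimum is already $3/8+1/(4\pi)\approx0.45$. It tends to $1/2$ for a strong kick toward the target.

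The kicked state is regular, so the upper bound in Eq. (3) still applies, with a constant depending on $k_0$. A fixed kick therefore cannot remove the $1/l$ decay if the number of switchings stays bounded.

## 6. Conclusions

The decay of the retention probability found in Ref. [1] is a consequence of switching only once. With repeated switching of the same distant well, the optimum tends to $1/4$. For a general initial state, it tends to half the probability of moving toward the well. The number of switchings needed to approach this limit is of order $l$, up to a logarithm. Switching both wells gives almost complete transfer in a time of order $\sqrt l$, and this order is optimal for bounded depths.

The limits are asymptotic in $l$, and we have not optimized the constants. The count of $O(l)$ jumps refers to protocols with several depth levels; we have not estimated the number of jumps in their on–off versions. The delta-function model requires wells narrower than the wavelengths involved, which are of order $l^{-1/2}$ in Section 4.2. It remains open whether the logarithm in Eq. (3) can be removed, and how the optimal transfer probability depends on $T/\sqrt l$ at finite values of this ratio.

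## References

[1] E. Sonkin, B. A. Malomed, E. Granot and A. Marchewka, *Trapping of quantum particles and light beams by switchable potential wells*, arXiv:1007.2424.

[2] E. Granot and A. Marchewka, *Quantum particle displacement by a moving localized potential trap*, arXiv:0812.1632.

[3] E. Granot and B. Malomed, *Acceleration of trapped particles and beams*, arXiv:1103.5781.

[4] S. Morita, Y. Teranishi and S. Miyashita, *Optimization of conveyance of quantum particles by moving potential well*, arXiv:2408.04480.

[5] O. Costin, J. L. Lebowitz and A. Rokhlenko, *Exact results for the ionization of a model quantum system*, arXiv:math-ph/0608039.

[6] D. Sokolovski and M. Pons, *Adiabaticity in a time dependent trap: a passage near continuum threshold*, arXiv:1506.04019.

[7] J. I. Cirac, P. Zoller, H. J. Kimble and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[8] M. Fleischhauer, S. F. Yelin and M. D. Lukin, Opt. Commun. **179**, 395 (2000).

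[9] T. Pellizzari, Phys. Rev. Lett. **79**, 5242 (1997).

[10] J. Ping, Y. Ye, X.-Q. Li, Y. Yan and S. Gurvitz, *Undetectable quantum transfer through a continuum*, arXiv:1106.2901.

[11] B. Vogell, B. Vermersch, T. E. Northup, B. P. Lanyon and C. A. Muschik, *Deterministic quantum state transfer between remote qubits in cavities*, arXiv:1704.06233.

[12] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chapter VIII.

[13] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Chapter I.
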